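# A short proof of the Bridy–Jones–Kelsey–Lodge theorem on periodic points and iterated monodromy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the geometric iterated monodromy group of a tame rational map has fixed-point proportion zero unless the map is dynamically exceptional. The proof bounds one integral from above and from below, using Burnside's lemma, the pigeonhole principle and the Riemann–Hurwitz formula. It gives the theorem of Bridy, Jones, Kelsey and Lodge on periodic points of quadratic maps over finite fields, and extends it to tame maps of every degree. No martingales, complex dynamics or lifting to characteristic zero are needed.

## 1. Introduction

Let $k$ be an algebraically closed field and let $f\in k(x)$ have degree $d\ge2$. Write $f^n$ for the $n$th iterate, $e_f(z)$ for the ramification index at $z\in\mathbb P^1(k)$, and $C_f$ for the set of critical points.

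The map $f$ is *tame* if $\operatorname{char}k$ divides no $e_f(z)$. This is automatic if $\operatorname{char}k=0$ or $\operatorname{char}k>d$. As in [BJKL], $f$ is *dynamically exceptional* if some finite nonempty set $\Sigma\subset\mathbb P^1(k)$ satisfies
$$f^{-1}(\Sigma)\setminus C_f=\Sigma .$$
For maps over other fields, both terms refer to the algebraic closure.

For tame $f$, let $a_n$ be the proportion of elements of the Galois group of $f^n(x)-t$ over $k(t)$ that fix a root. The sequence $a_n$ is nonincreasing, and its limit is the *fixed-point proportion* $\operatorname{FPP}(f)$. Over $\mathbb C$ this Galois group is the monodromy group of $f^n$. So for a post-critically finite (PCF) complex map, $\operatorname{FPP}(f)$ is the number $\operatorname{FPP}(\operatorname{IMG}(f))$ of [BJKL].

**Theorem 1.** *If $f$ is tame and not dynamically exceptional, then $\operatorname{FPP}(f)=0$.*

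For a map over a finite field $\mathbb F$, let $\operatorname{per}(f,\mathbb F)$ be the proportion of points of $\mathbb P^1(\mathbb F)$ that are periodic.

**Corollary 2.**

**(a)** *Let $f\in\mathbb F_q(x)$ be tame, of degree at least $2$, and not dynamically exceptional. For every $\varepsilon>0$ there is $M\geq 1$ such that $\operatorname{per}(f,\mathbb F_{q^{Mj}})<\varepsilon$ for all large $j$. In particular,*
$$\liminf_{j\to\infty}\operatorname{per}(f,\mathbb F_{q^j})=0 .$$

**(b)** *These conclusions hold whenever $q$ is odd and $f\in\mathbb F_q(x)$ is quadratic, not a Lattès map, and not conjugate over $\overline{\mathbb F}_q$ to a map $(x^2+b)/(x^2-(b+2))$.*

**(c)** *Let $L$ be a number field, and let $f\in L(x)$ have degree at least $2$ and not be dynamically exceptional. Then $\liminf_{N(\mathfrak p)\to\infty}\operatorname{per}(f\bmod\mathfrak p,\ \mathcal O_L/\mathfrak p)=0$.*

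### Previous results

Corollary 2(b) is the main theorem of Bridy, Jones, Kelsey and Lodge [BJKL, Theorem 1.3]. They deduce it from their Theorem 1.7, which is Theorem 1 for complex PCF maps of prime degree or with doubly transitive monodromy. Their Theorem 1.5 is Corollary 2(c) for such maps and for PCF polynomials.

Their argument lifts $f$ to characteristic zero and shows that the fixed-point counts form a martingale. It then uses expansion in the orbifold metric and contraction of the iterated monodromy group. One step in the arXiv version is taken from Jones [J, p. 2033], where Fariña-Asategui, Jones and Radi [FJR] have since documented a gap.

The strongest later results that I know of concern tame maps whose fixed-point counts form a martingale. This hypothesis can fail [HZ].

- Fariña-Asategui and Radi [FR1, Theorems 2, 5 and 6] prove $\operatorname{FPP}(f)=0$ when the maximal "critically exceptional" set has at most one point. They also determine $\operatorname{FPP}(f)$ for every tame polynomial.
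- Radi [R, Theorem 7] proves $\operatorname{FPP}(f)=0$ when $f$ is not a "dynamical pullback". Roughly, this means that $f$ does not lift to a nontrivial Galois cover.

Both proofs analyse the ramification portrait to establish a mixing property of the self-similar group, and then apply martingale convergence. They also cover some dynamically exceptional maps, which Theorem 1 does not address.

### What is new

The main contribution is the proof of Theorem 1 in §§2–5. It works directly over $k$, needs no generators or structure theory for the group, and uses no result from the papers above. Its key step is the inequality in Proposition 3, which replaces martingale convergence.

The statement is also stronger than that of [BJKL]. It has no PCF, degree, monodromy or martingale hypothesis, and it does not exclude dynamical pullbacks. In §7 we show that "dynamically exceptional" cannot be replaced by "Chebyshev or Lattès". This disproves [R, Conjecture 8].

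Two ingredients have precedents. Finding an element with fixed points in each coset of a subgroup is used in [FJR] and [R, Theorem 6]. Galois covers to which $f$ lifts appear in [FR1, R], following Adams.

## 2. Setup and the two estimates

In §§2–5, $f$ is tame and not dynamically exceptional.

Let $K=k(t)$, let $\Omega$ be a separable closure of $K$, and let $\Gamma=\operatorname{Gal}(\Omega/K)$, with Haar probability measure $\mu$. A tame map is separable, so
$$X_n=\{x\in\Omega: f^n(x)=t\}$$
has $d^n$ elements, which $\Gamma$ permutes transitively. Let $\chi_n(g)$ be the number of fixed points of $g$ on $X_n$, and put $A_n=\{g:\chi_n(g)>0\}$. Then $\mu(A_n)=a_n$, and Burnside's lemma gives $\int_\Gamma\chi_n\,d\mu=1$.

The field $\Omega$ is also a separable closure of $k(f(t))$. Hence there is a $k$-automorphism $\sigma$ of $\Omega$ with $\sigma(t)=f(t)$. Define
$$\iota:\Gamma\to\Gamma,\qquad \iota(g)=\sigma^{-1}g\sigma .$$
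Two facts follow at once.

- The point $t_m=\sigma^{-m}(t)$ lies in $X_m$. The map $\iota^m$ is a topological isomorphism from $\Gamma$ onto $\operatorname{Gal}(\Omega/k(t_m))$, the stabilizer of $t_m$, which has index $d^m$.
- The number $\chi_n(\iota^m g)$ counts the fixed points of $g$ on $\sigma^m X_n=\{x\in\Omega:f^n(x)=f^m(t)\}$.

A *critical cycle* is a periodic orbit of $f$ containing a critical point. There are finitely many, possibly none. Fix an integer $\lambda\ge1$ that is at least the length of each of them. We estimate
$$I(n,r,m)=\int_{A_r}\chi_n(\iota^m g)\,d\mu(g).$$

**Proposition 3.** *For all $n,r,m\geq 1$, we have $I(n,r,m)\le 1+d^n(a_r-a_{r+m})$.*

**Proposition 4.** *For all $n,r\geq 1$ with $\lambda\mid n$, there is $m\geq 1$ such that $I(n,r,m)\ge (n/\lambda)\,a_r$.*

**Proof of Theorem 1.** Put $a=\lim a_r$. When $\lambda\mid n$, the two propositions give
$$(n/\lambda)\,a\le 1+d^n(a_r-a)\qquad\text{for all } r.$$
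Letting $r\to\infty$ gives $a\le\lambda/n$. Letting $n\to\infty$ gives $a=0$. ∎

The idea comes from finite fields. There $f$ permutes the periodic points, so the sets $f^{-n}(f^m(z))$, for $z$ periodic, are disjoint. If these sets are large on average, there can be only few periodic points. Proposition 3 corresponds to the disjointness, and Proposition 4 to the large average size.

## 3. The upper bound

**Proof of Proposition 3.** For $x\in X_m$, let $A_r(x)$ be the set of $g\in\Gamma$ that fix some solution $y\in\Omega$ of $f^r(y)=x$. These $d^m$ sets are conjugate in $\Gamma$, their union is $A_{r+m}$, and $A_r(t_m)=\iota^m(A_r)$.

Put $Z=\sum_{x\in X_m}\mathbf 1_{A_r(x)}$. The map $\iota^m$ carries $\mu$ to the Haar probability measure of $\iota^m(\Gamma)$, which is the restriction of $d^m\mu$. So every continuous class function $u$ on $\Gamma$ satisfies
$$\int_\Gamma Zu\,d\mu=d^m\int_{\iota^m(A_r)}u\,d\mu=\int_{A_r}u\circ\iota^m\,d\mu .$$
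Taking $u=1$ shows that the nonnegative function $Z-\mathbf 1_{A_{r+m}}$ has integral $a_r-a_{r+m}$. Taking $u=\chi_n$, and using $0\le\chi_n\le d^n$, gives
$$I(n,r,m)=\int_{A_{r+m}}\chi_n\,d\mu+\int_\Gamma (Z-\mathbf 1_{A_{r+m}})\chi_n\,d\mu\le 1+d^n(a_r-a_{r+m}).\qquad∎$$

## 4. The lower bound

Call an open normal subgroup $U\le\Gamma$ *stable* if there is $\ell\ge1$ such that $\iota^\ell(g)\in gU$ for all $g\in\Gamma$.

Given $s=f^i(t)$ with $i\ge0$, put
$$R_j=\{x\in\Omega: f^j(x)=f^j(s)\}.$$
The sets $R_0\subset R_1\subset\cdots$ are $\Gamma$-invariant, and $|R_j|=d^j$.

**Lemma 5.** *Let $U$ be stable and let $s=f^i(t)$. Every coset of $U$ contains an element $\gamma$ that fixes a point of $R_{j+\lambda}\setminus R_j$ for every $j\ge0$.*

For the coset $U$ itself, $\gamma=1$ works. The other cosets are treated in §5.

**Proof of Proposition 4.** Let $N$ be the kernel of the action of $\Gamma$ on $X_r$. Since $A_r$ is a union of cosets of $N$, it suffices to find $m$ such that $\chi_n\circ\iota^m$ has mean at least $n/\lambda$ on every coset of $N$.

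*Choice of $m$.* Let $\rho_m:\Gamma\to\operatorname{Sym}(X_n)$ send $g$ to the permutation induced by $\iota^m(g)$. Put
$$D_m=\rho_m(N),\qquad U_m=\rho_m^{-1}(D_m)=N\ker\rho_m .$$
Since $\operatorname{Sym}(X_n)$ and $\Gamma/N$ are finite, the pair $(D_m,U_m)$ takes finitely many values. Choose $m\ge n$ and $\ell\ge1$ with $(D_m,U_m)=(D_{m+\ell},U_{m+\ell})$, and put $U=U_m$. As $\rho_{m+\ell}=\rho_m\circ\iota^\ell$, we have
$$U=\rho_{m+\ell}^{-1}(D_m)=(\iota^\ell)^{-1}(U).$$
So $\iota^\ell$ induces an injective endomorphism of the finite group $\Gamma/U$. Some power of this endomorphism is the identity, so $U$ is stable.

*The mean on a coset.* Let $g\in\Gamma$. Since $\rho_m(N)=\rho_m(U)$, the function $\chi_n\circ\iota^m$ has the same mean on $gN$ as on $gU$. Take $s=f^{m-n}(t)$, so that this function counts fixed points on $R_n$. Choose $\gamma\in gU$ as in Lemma 5.

The element $\gamma$ fixes a point in each of the disjoint $\Gamma$-invariant sets
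$$R_\lambda\setminus R_0,\quad R_{2\lambda}\setminus R_\lambda,\quad\dots,\quad R_n\setminus R_{n-\lambda}.$$
These points lie in $n/\lambda$ different $U$-orbits. Let $O$ be one of these orbits. Then $\gamma O=O$, because $U$ is normal. For $y\in O$ and Haar-random $u\in U$, the point $\gamma uy$ is uniformly distributed on $O$, so it equals $y$ with probability $1/|O|$. Thus the elements of $\gamma U=gU$ have on average one fixed point in $O$. Summing over the $n/\lambda$ orbits gives the required bound. ∎

## 5. Proof of Lemma 5

The hypothesis that $f$ is not dynamically exceptional enters only through the following observation.

**Lemma 6.** *Let $\ell\ge1$, and let $B\subset\mathbb P^1(k)$ be a finite set such that*
$$f^\ell(z)\in B\ \text{ and }\ e_{f^\ell}(z)=1\quad\Longrightarrow\quad z\in B.\tag{1}$$
*Then every periodic point $p\in B$ lies on a critical cycle.*

*Proof.* Suppose not. Let $\Sigma$ be the set of points $z$ whose orbit $\{z,f(z),\dots\}$ contains $p$ and avoids $C_f$. Then $p\in\Sigma$ and $f^{-1}(\Sigma)\setminus C_f=\Sigma$. For $z\in\Sigma$, write $p=f^{j\ell}(f^i(z))$ with $j\geq 0$ and $0\le i<\ell$. Applying (1) $j$ times gives $f^i(z)\in B$. So $\Sigma$ is finite and $f$ is dynamically exceptional, a contradiction. ∎

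Now let $U$ be stable, with $\ell$ as in the definition. We may assume that $Q=\Gamma/U$ is nontrivial. We must find $\gamma$ above each $c\in Q\setminus\{1\}$.

**Step 1: $f^\ell$ lifts to the cover defined by $U$.** Let $E$ be the fixed field of $U$. Let $\pi:Y\to\mathbb P^1$ be the corresponding Galois cover of smooth projective curves, with group $Q$. Stability says that
$$g(\sigma^\ell x)=\sigma^\ell(gx)\qquad(g\in\Gamma,\ x\in E).\tag{2}$$
Taking $g\in U$ shows that $\sigma^\ell E\subset E$. So $\sigma^\ell$ defines a morphism $\Phi:Y\to Y$ that commutes with $Q$ and satisfies $\pi\circ\Phi=f^\ell\circ\pi$. In particular $\Phi$ is separable of degree $d^\ell$, and
$$e_\pi(\Phi^j y)\,e_{\Phi^j}(y)=e_{f^{j\ell}}(\pi y)\,e_\pi(y)\qquad(y\in Y,\ j\ge1).\tag{3}$$
Since $\pi$ is Galois, $e_\pi(y)$ is the order of the stabilizer of $y$ in $Q$, and it depends only on $\pi(y)$. Hence (3) with $j=1$ shows that the branch locus $B$ of $\pi$ satisfies (1).

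**Step 2: every $c\ne1$ in $Q$ fixes a point above a critical cycle.** First suppose that $c$ has a fixed point on $Y$. Its fixed points form a finite set that $\Phi$ maps into itself. So one of them, $y$, satisfies $\Phi^j y=y$ for some $j\ge1$. Then $p=\pi(y)$ is a periodic point in $B$, and it lies on a critical cycle by Lemma 6.

Moreover, (3) gives $e_{\Phi^j}(y)=e_{f^{j\ell}}(p)>1$, so $\Phi$ is ramified. The Riemann–Hurwitz formula gives $2g_Y-2>d^\ell(2g_Y-2)$, where $g_Y$ is the genus of $Y$. Hence $g_Y=0$.

By Riemann–Hurwitz again, the nontrivial cover $\pi$ is ramified, so some $c\neq1$ does have a fixed point. Therefore $Y\cong\mathbb P^1$. Every automorphism of $\mathbb P^1$ has a fixed point, so the argument above applies to every $c\ne1$.

**Step 3: construction of $\gamma$.** Let $c$ fix $y$, where $p=\pi(y)$ lies on a critical cycle. Let $K_p\cong k((z))$ be the completion of $K$ at $p$. Embed $\Omega$ over $K$ in a separable closure of $K_p$ so as to induce the place $y$ on $E$. The absolute Galois group of $K_p$ then maps onto the decomposition group of $y$, which is its stabilizer in $Q$. So $c$ lifts to an element $\gamma\in\Gamma$ that fixes $\Omega\cap K_p$ pointwise.

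The value $p'=f^i(p)$ of $s$ at $p$ lies on the same critical cycle as $p$. Put $e_j=e_{f^j}(p')$. Any $\lambda$ consecutive points of the orbit of $p'$ include a critical point, so $e_{j+\lambda}>e_j$.

We claim that exactly $e_j$ elements of $R_j$ lie in $K_p$ and take the value $p'$ at $p$. In local coordinates at $p'$ and $f^j(p')$, the map $f^j$ is $w^{e_j}$ times a unit of $k[[w]]$. By tameness this unit has an $e_j$th root. After a formal change of the coordinate $w$, the map is therefore $w\mapsto w^{e_j}$.

The points $x\in\mathbb P^1(K_p)$ with value $p'$ correspond bijectively to the series $w(x)\in zk[[z]]$. Among them, the solutions of $f^j(x)=f^j(s)$ are given by
$$w(x)=\zeta\,w(s),\qquad \zeta^{e_j}=1 .$$
Since $s$ is nonconstant, $w(s)\neq0$, so there are exactly $e_j$ such solutions. They belong to $R_j$, which already contains all $d^j$ solutions of the equation. This proves the claim.

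As $e_{j+\lambda}>e_j$, some element of $R_{j+\lambda}\setminus R_j$ lies in $K_p$, and $\gamma$ fixes it. This proves Lemma 5 and completes the proof of Theorem 1. ∎

**Remark (a shortcut in degree two).** For Corollary 2(b), Steps 1–3 can be skipped, because the subgroup $U$ constructed in §4 equals $\Gamma$ when $d=2$.

Indeed, $\Gamma/U$ is a quotient of the $2$-group $\Gamma/N$. If it is nontrivial, then $U$ fixes $\sqrt h$ for some nonsquare $h\in K$. By stability, in the form (2), we have $\sigma^\ell(\sqrt h)/\sqrt h\in K$. So $(h\circ f^\ell)/h$ is a square in $K$. Let $B$ be the finite nonempty set of points at which $h$ has odd order. Since $e_{f^\ell}(z)$ is a power of $2$, we have $z\in B$ if and only if $f^\ell(z)\in B$ and $e_{f^\ell}(z)=1$. So $B$ contains a periodic point that is not on a critical cycle, contradicting Lemma 6.

## 6. Periodic points

The passage from Theorem 1 to Corollary 2 is the usual application of the Chebotarev theorem, as in [JKMT, BJKL].

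**Proof of (a).** Choose $n$ with $a_n<\varepsilon$. Let $\mathbb F_{q^M}$ be the constant field of the splitting field of $f^n(x)-t$ over $\mathbb F_q(t)$, and put $q'=q^{Mj}$. The splitting field over $\mathbb F_{q'}(t)$ has constant field $\mathbb F_{q'}$. Its Galois group $G$ is therefore the geometric one, and its genus does not depend on $j$.

For such an extension and a conjugacy class $C\subset G$, the Chebotarev theorem [FJ, Proposition 6.4.8] says that
$$(|C|/|G|)\,q'+O(\sqrt{q'})$$
unramified points of $\mathbb P^1(\mathbb F_{q'})$ have Frobenius class $C$. The implied constant depends only on $|G|$ and the genus.

Apart from a bounded number of exceptions, a point lies in $f^n(\mathbb P^1(\mathbb F_{q'}))$ exactly when its Frobenius fixes a root. Every periodic point lies in this image. Hence $\operatorname{per}(f,\mathbb F_{q'})\le a_n+O(1/\sqrt{q'})$, which is less than $\varepsilon$ for large $j$. ∎

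**Proof of (b).** Let $P_f=\bigcup_{n\ge1}f^n(C_f)$. In [BJKL], $f$ is called a Lattès map if there is a function $\nu:\mathbb P^1(\overline{\mathbb F}_q)\to\mathbb Z$, equal to $1$ outside $P_f$, with $\nu(f(z))=e_f(z)\nu(z)$ for all $z$.

A quadratic map in odd characteristic is tame and has two critical points. By (a), it suffices to show that a dynamically exceptional one is among the excluded maps. This is the elementary count from [BJKL, §2], which we repeat.

Let $\Sigma$ be as in the definition, and let $c$ be the number of critical points in $f^{-1}(\Sigma)$. Counting preimages with multiplicity gives $2|\Sigma|=|\Sigma|+2c$. So $|\Sigma|=2c$ and $c\in\{1,2\}$.

Suppose $c=2$. Then $f^{-1}(\Sigma)=\Sigma\sqcup C_f$. Each point of $\Sigma\setminus P_f$ has two preimages in $\Sigma\setminus P_f$, so this finite set is empty. The function $\nu$ equal to $2$ on $\Sigma$ and to $1$ elsewhere shows that $f$ is a Lattès map.

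Suppose $c=1$. Write $\Sigma=\{v,p\}$, where $v=f(\kappa)$ and $\kappa$ is critical. The only preimage of $v$ is $\kappa\notin\Sigma$, so $f(v)=f(p)=p$. Conjugate so that $\kappa=\infty$, the other critical point is $0$, and $v=1$. Then $f=(x^2+b)/(x^2+b')$. From $f(p)=f(1)$ and $p\neq 1$ we get $p=-1$. Finally, $f(1)=-1$ gives $b'=-(b+2)$. ∎

**Proof of (c).** Fix $n$, and let $L'$ be the constant field of the splitting field of $f^n(x)-t$ over $L(t)$. We use the form of the same Chebotarev estimate given in [JKMT, Proposition 5.3]: for every $\delta>0$ and all primes $\mathfrak P$ of $L'$ of sufficiently large norm,
$$\operatorname{per}(f\bmod\mathfrak P,\ \mathcal O_{L'}/\mathfrak P)\le a_n+\delta .$$
Infinitely many primes of $L$ split completely in $L'$, and each has the same residue field as the primes above it. So the lower limit in (c) is at most $a_n$. This tends to $0$ by Theorem 1. ∎

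**Remark.** We also recover [BJKL, Theorem 1.4], with the same additional input as there. Let $q$ be an odd square. Let $f\in\mathbb F_q[x]$ be quadratic, not conjugate to $x^2-2$, and with strictly preperiodic finite critical point.

This map is not dynamically exceptional. Its critical fixed point $\infty$ rules out the case $c=2$ above. For $f=x^2+v$, the case $c=1$ forces $f(v)=-v\ne v$, that is, $v=-2$. Pink [P] shows that the constant fields of all the splitting fields lie in $\mathbb F_q(\zeta_8)=\mathbb F_q$. So we can take $M=1$ in (a), and $\operatorname{per}(f,\mathbb F_{q^j})\to0$.

## 7. Chebyshev and Lattès maps are not the only exceptions

It has been conjectured that, up to conjugacy and sign, Chebyshev polynomials and Lattès maps are the only complex maps with positive fixed-point proportion. See [FR2], and see [R, Conjecture 8], which follows [FR1, Conjecture 7]. The version in [R] assumes the martingale hypothesis, which holds in prime degree [BJKL, §5].

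**Proposition 7.** *The cubic map*
$$f(x)=x\left(\frac{x+3}{9x+3}\right)^2\in\mathbb C(x)$$
*has $\operatorname{FPP}(f)\ge\frac12$. It is not PCF, so it is neither a Chebyshev nor a Lattès map.*

*Proof.* With $u=9y$, the equation $f(x)=y$ reads
$$x(x+3)^2-u(3x+1)^2=0 .$$
This cubic has discriminant $-6912\,u(u-1)^2$.

Suppose that $y\in\Omega$ is nonconstant and that $g\in\Gamma$ sends $\sqrt y$ to $-\sqrt y$. Then $g$ fixes $y$ and induces an odd permutation of the three roots, so it fixes one root $x$. Since $y/x$ is a square in $\mathbb C(x)$, the element $g$ also sends $\sqrt x$ to $-\sqrt x$. By induction, every $g$ with $g(\sqrt t)=-\sqrt t$ lies in every $A_n$. These elements form a set of measure $\frac12$.

For $u=1$ the cubic is $(x-1)^3$, so $1$ is a critical point. Its orbit is infinite, because $0<f(x)<x$ for all real $x>0$. ∎

As Theorem 1 requires, this map is dynamically exceptional, with $\Sigma=\{0,\infty\}$.
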